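\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal S}_1}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The number variance of zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1988 Berry conjectured a formula for the variance of the number of zeros of the Riemann zeta function in an interval. For long intervals it departs from random matrix theory and displays the low zeros as resonances. We prove this formula unconditionally, apart from the value of one bounded additive constant, after averaging the length of the interval over a number of mean spacings that may grow arbitrarily slowly. The same holds for every cuspidal $L$-function on $GL(2)$ over $\QQ$. We show that Montgomery's conjecture implies Berry's, with its constant and with no averaging, for all bounded lengths. We also prove, unconditionally, an averaged formula for the long-range correlations between spacings of zeros that were observed by Odlyzko.
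\end{abstract}

\maketitle

\section{Introduction}

Since the work of Dyson and Mehta \cite{DM}, the rigidity of a spectrum has been measured by the variance of the number of levels in a randomly placed interval. For the zeros of $\zeta(s)$, the pair correlation conjecture of Montgomery \cite{Mo} predicts that on the scale of the mean spacing this variance is that of the GUE model. The computations of Odlyzko \cite{Od} support this. They also show that distant spacings are much more strongly correlated than the model allows, and Odlyzko traced the effect to the small primes.

Berry \cite{Be1,Be2} proposed a formula covering all distances. Let $S(t)=\frac1\pi\arg\zeta(\frac12+it)$ be the remainder in the counting function of the zeros, write $\LL=\log T$, and put
\[
V(\delta;T)=\frac1T\int_T^{2T}\big(S(t+\delta)-S(t)\big)^2\,dt,\qquad
B(\delta;T)=\frac1{\pi^2}\sum_{n\le T}\frac{\Lambda^2(n)}{n\log^2n}\big(1-\cos(\delta\log n)\big).
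\]
Berry's conjecture may be written as
\be\label{berry}
V(\delta;T)=B(\delta;T)+\frac1{\pi^2}\int_1^\infty\frac{1-\cos(\alpha\delta\LL)}{\alpha^2}\,d\alpha+o(1).
\ee
The second term on the right is $1/\pi^2+o(1)$ once $\delta\LL\to\infty$. For $\delta=o(1)$, the \emph{universal} range, \eqref{berry} reduces to the GUE formula. For $\delta\gg1$, the \emph{non-universal} range, the variance stops growing and oscillates, with peaks near the ordinates of the low zeros. See Berry and Keating \cite{BeKe} for an account of this resurgence, and Bogomolny and Keating \cite{BoKe} for the corresponding conjecture on differences of zeros.

Fujii \cite{Fu1}, using the methods of Selberg \cite{Se}, found the leading term of $V$ unconditionally. For fixed $\delta$ his error term is of size $\sqrt{\log\log T}$, which hides the oscillations. Assuming the Riemann Hypothesis (RH) and Montgomery's conjecture, he proved \eqref{berry} in the universal range \cite{Fu2}. Lugar, Milinovich and Quesada-Herrera \cite{LMQ} expressed $V$, on RH, in terms of primes and pairs of zeros. They deduced \eqref{berry} in the non-universal range, for $\delta$ up to a small power of $\log T$, from a conjecture of Chan \cite{Ch} which strengthens Montgomery's. Without any hypothesis, Ford and Zaharescu \cite{FZ} proved the resurgence for sums of $h(\g-\g')$ over pairs of ordinates, with $h$ a fixed smooth function; see also Rodgers \cite{Ro}. This amounts to evaluating $V$ after integration against $h''$.

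Here we prove Berry's formula unconditionally at all distances up to $\sqrt T$, at any resolution coarser than the mean spacing, except for the value of a single number. Put
\[
C(T)=\frac2T\int_T^{2T}S(t)^2\,dt-\frac1{\pi^2}\sum_{n\le T}\frac{\Lambda^2(n)}{n\log^2n}.
\]
For $2\le M\le\LL$, let $\mathcal W(M)$ be the class of real functions $w$, supported in $[0,\sqrt T]$, with $\int|w|\le1$ and with total variation at most $2\LL/M$. The main example is the uniform density on an interval of length at least $M/\LL$, which is $M/2\pi$ mean spacings.

\begin{thm}\label{main}
We have $C(T)=O(1)$, and $V(\delta;T)=B(\delta;T)+O(1)$ uniformly for $0\le\delta\le\sqrt T$. Moreover, uniformly for $2\le M\le\LL$ and $w\in\mathcal W(M)$,
\[
\int w(\delta)V(\delta;T)\,d\delta=\int w(\delta)\big(B(\delta;T)+C(T)\big)\,d\delta+O\Big(\frac{\log M}M\Big).
\]
\end{thm}

No averaging is needed for the spectral rigidity of Dyson and Mehta, which is the statistic considered in \cite{Be1}. Let
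\[
\Delta_3(\delta;T)=\frac1T\int_T^{2T}\min_{a,b\in\RR}\frac1\delta\int_0^\delta\big(S(t+v)-a-bv\big)^2\,dv\,dt .
\]

\begin{cor}\label{delta3}
For every $\delta$ with $2/\LL\le\delta\le\sqrt T$, and $M=\LL\min(\delta,1)$,
\[
\Delta_3(\delta;T)=2\int_0^1(1-2z+z^3)B(\delta z;T)\,dz+\frac{C(T)}2+O\Big(\frac{\log M}M\Big).
\]
\end{cor}

{\bf Remarks.} (i) Theorem \ref{main} falls short of \eqref{berry} in two respects: it requires a short average, and it does not show that $C(T)\to1/\pi^2$. By Goldston's work \cite{Go}, evaluating $C(T)$ on RH amounts to evaluating an average of Montgomery's function outside the range in which it is known. Theorem \ref{montgomery} below removes both defects conditionally.

(ii) On RH, and for the lengths treated in \cite{LMQ}, a qualitative form of Theorem \ref{main} could be derived from the formulas of that paper. A proof of RH for Dirichlet $L$-functions has recently been announced (see \cite{Li}). We do not use it, and it does not cover the functions of degree two to which we now turn.

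\medskip

Let $\CL$ be the class of Dirichlet series $F$, absolutely convergent for $\Re s>1$, with the following properties.
\begin{enumerate}
\item[(a)] For some integer $m\ge0$, the function $(s-1)^mF(s)$ is entire of finite order.
\item[(b)] There is a factor $\Gamma_F(s)=Q^s\prod_{j}\Gamma(\lambda_js+\mu_j)$, with $Q>0$, $\lambda_j>0$ and $\Re\mu_j>-\lambda_j/2$, such that $\Phi=\Gamma_FF$ satisfies $\Phi(s)=\omega\overline{\Phi(1-\bar s)}$ with $|\omega|=1$.
\item[(c)] For $\Re s>1$ we have $\log F(s)=\sum_{n\ge2}\Lambda_F(n)n^{-s}/\log n$, where $\Lambda_F$ vanishes off the prime powers and $\Lambda_F(n)\ll n^{\vartheta}$ for some $\vartheta<\frac12$.
\item[(d)] $\sum_{n\le x}|\Lambda_F(n)|^2/n\ll\log^2x$.
\item[(e)] For some $A>0$, the number of zeros $\beta+i\g$ with $\beta\ge\sigma$ and $0<\g\le T$ is $\ll T^{1-A(\sigma-1/2)}\log T$, uniformly for $\sigma\ge\frac12$.
\end{enumerate}
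This is essentially the class $\mathcal S^*$ of \cite{FZ}, without the Ramanujan bound and with the sharp power of $\log T$ in (e). It contains $\zeta(s)$ and the primitive Dirichlet $L$-functions (see \cite[\S1]{FZ}). It also contains $L(s,\pi)$ for every unitary cuspidal representation $\pi$ of $GL(2)$ over $\QQ$. In that case (d) is \cite[Theorem 3]{FZ}, and (e) is a theorem of Beckwith, Liu, Thorner and Zaharescu \cite{BLTZ}, extending work of Luo \cite{Luo}.

For $F,G\in\CL$ put $S_F(t)=\frac1\pi\arg F(\frac12+it)$ and $b_F(n)=\Lambda_F(n)/(\sqrt n\log n)$, and define
\begin{align*}
V_{F,G}(\delta;T)&=\frac1T\int_T^{2T}\big(S_F(t+\delta)-S_F(t)\big)\big(S_G(t+\delta)-S_G(t)\big)\,dt,\\
B_{F,G}(\delta;T)&=\frac1{\pi^2}\Re\sum_{2\le n\le T}b_F(n)\overline{b_G(n)}\big(1-\cos(\delta\log n)\big),\\
C_{F,G}(T)&=\frac2T\int_T^{2T}S_F(t)S_G(t)\,dt-\frac1{\pi^2}\Re\sum_{2\le n\le T}b_F(n)\overline{b_G(n)}.
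\end{align*}

\begin{thm}\label{main2}
For any $F,G\in\CL$, Theorem \ref{main} holds with $V_{F,G}$, $B_{F,G}$, $C_{F,G}$ in place of $V$, $B$, $C$. The implied constants depend only on $F$ and $G$.
\end{thm}

We return to $\zeta(s)$. Montgomery's function is
\[
\FF(\alpha,T)=\frac{2\pi}{T\LL}\sum_{0<\g,\g'\le T}T^{i\alpha(\g-\g')}\frac4{4+(\g-\g')^2},
\]
and we consider the hypothesis
\be\label{mont}
\FF(\alpha,T)=\min(\alpha,1)+o(1),\quad\text{uniformly on compact subsets of }(0,\infty).
\ee
For $\alpha<1$ this is Montgomery's theorem on RH, and for $\alpha\ge1$ it is his conjecture \cite{Mo}. It turns out that nothing more is needed in the non-universal range.

\begin{thm}\label{montgomery}
Assume \eqref{mont}.

(a) For every fixed $D$, Berry's formula \eqref{berry} holds uniformly for $0\le\delta\le D$.

(b) The error in \eqref{berry} tends to zero in mean square over $\delta\in[a,a+1]$, uniformly for $0\le a\le\sqrt T-1$.
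\end{thm}

Our last results concern the quantities that Odlyzko computed, in which zeros are paired by their indices. List the positive ordinates with multiplicity as $\g_1\le\g_2\le\cdots$. Put $x(t)=1+\theta(t)/\pi$, where $\theta$ is the Riemann--Siegel function, so that the numbers $x_n=x(\g_n)$ have mean spacing $1$. Let $\EE$ denote the average over those $n$ with $T<\g_n\le2T$, and put
\[
\sigma^2(k)=\EE\,(x_{n+k}-x_n-k)^2,\qquad c_k=\EE\,(x_{n+1}-x_n-1)(x_{n+k+1}-x_{n+k}-1).
\]
For random matrices, French, Mello and Pandey \cite{FMP} argued that $\sigma^2(k)$ is smaller than the number variance by $\frac16$, and Dyson conjectured that $c_k\sim-1/(2\pi^2k^2)$ (see \cite{Od}). The following statements are unconditional.

\begin{thm}\label{sixth}
Fix $D\ge1$ and let $2\le M\le R\le D\LL$. Let $W\in C^1(\RR)$ be supported in an interval $J\subset[0,R]$ of length $M$, with $|W'|\le M^{-2}$. Then
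\[
\sum_{k\ge1}W(k)\sigma^2(k)=\int W(y)\Big(B\Big(\frac{2\pi y}\LL;T\Big)+C(T)-\frac16\Big)\,dy+O_D\Big(\frac{(\log R)^{3/2}}M\Big).
\]
\end{thm}

The unknown constant disappears on taking differences. As in \cite{FZ}, let $K(s)=\sum\Lambda^2(n)n^{-s}$, continued analytically to $\Re s\ge1$, $s\ne1$.

\begin{cor}\label{odlyzko}
Fix a smooth real function $h$ with compact support in $(0,\infty)$. Uniformly for $2\le M\le\LL$,
\[
\sum_{k\ge1}h\Big(\frac kM\Big)c_k=\frac2{\LL^2}\int h\Big(\frac yM\Big)\,\Re K\Big(1+\frac{2\pi iy}\LL\Big)\,dy+O\Big(\frac{(\log M)^{3/2}}{M^2}\Big).
\]
\end{cor}

Thus $c_k$ is, on average, $2\LL^{-2}\Re K(1+2\pi ik/\LL)$. Since $K(1+it)=-t^{-2}+O(1)$ near $t=0$, this is Dyson's law when $k\to\infty$ with $k=o(\log T)$. The law breaks down when $k\asymp\log T$. There the correlations between spacings follow the function plotted in \cite[Figure 1]{FZ}, which dips when $2\pi k/\LL$ is near the ordinate of a low zero.

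\section{Classical formulas}

Throughout, $F\in\CL$ and $T$ is large. Zeros $\rho=\beta+i\g$ are those of $\Phi$, counted with multiplicity, and $\kappa_\rho=|\beta-\frac12|$. We write
\[
\hat f(u)=\int f(t)e^{-iut}\,dt,\qquad \|f\|_p=\Big(\frac1T\int_T^{2T}|f(t)|^p\,dt\Big)^{1/p}.
\]
The proofs of our bounds for $\|\cdot\|_p$ are unaffected if $[T,2T]$ is translated by $O(\sqrt T)$, and we use this without comment.

Let $\theta_F(t)=\arg\Gamma_F(\frac12+it)$. We recall that the number of zeros with $0<\g\le t$ differs by a constant from $\theta_F(t)/\pi+S_F(t)$. Each of $\theta_F'(t)$, $S_F(t)$ and the number of zeros with $|\g-t|\le1$ is $O(\log(2+|t|))$. The zeros are symmetric about the critical line, so (e) and partial summation give
\be\label{density}
\sum_{\substack{0<\g\le3T\\ \kappa_\rho\ge y/\LL}}e^{A\LL\kappa_\rho/2}\ll T\LL e^{-Ay/2}\qquad(y\ge0).
\ee
By (d), for any fixed $a>1$,
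\be\label{block}
\sum_{U\le\log n\le aU}|b_F(n)|^2\ll1\qquad(U>0).
\ee

\begin{lem}\label{moments}
Fix an integer $m\ge1$ and let $Y^m\le T$. If $a_n\ll|\Lambda_F(n)|/\sqrt n$, then
\[
\Big\|\sum_{n\le Y}a_nn^{-it}\Big\|_{2m}\ll1+\Big(\sum_{n\le Y}|a_n|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
By (c), the terms $n=p^j$ with $j(\frac12-\vartheta)>2$ contribute $O(1)$. For each of the other $j$, the $m$-th power of $\sum_pa_{p^j}p^{-ijt}$ is a Dirichlet polynomial of length at most $T$ in which each integer arises at most $m!$ times. By the mean value theorem, its mean square is $\ll(\sum|a_n|^2)^m$.
\end{proof}

We need two forms of the explicit formula. For the first, let
\[
k(z)=\frac{\cosh1-\cos z}{1+z^2}.
\]
This function is entire, and $\hat k$ is bounded and supported in $[-1,1]$. For real $x,y$ we have $k(x)\asymp(1+x^2)^{-1}$, while $k(x+iy)$ and $k'(x+iy)$ are $\ll e^{|y|}(1+x^2)^{-1}$. Hence there is $y_0>0$ such that
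\be\label{kpos}
\Re k(x+iy)\ge\tfrac12k(x)\qquad(|y|\le y_0).
\ee
For $t\asymp T$ and $1\le U\le\LL$, Weil's formula (see \cite[\S5.5]{IK}) gives
\be\label{weil}
\sum_\rho k\big(U(\g-t)-iU(\beta-\tfrac12)\big)\ll\frac\LL U+|D_U(t)|,\qquad
D_U(t)=\frac1U\sum_n\frac{\Lambda_F(n)}{n^{1/2+it}}\,\hat k\Big(\frac{\log n}U\Big).
\ee

For the second, fix a smooth even function $\phi$ with $0\le\phi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Define $g_U$ by $\hat g_U(u)=\phi(u/U)$. Then $g_U$ is entire, even, and real on $\RR$, and
\be\label{gU}
g_U^{(j)}(x+iy)\ll_{j,r}U^{j+1}e^{U|y|}(1+U|x|)^{-r}\qquad(j,r\ge0).
\ee
For $t\asymp T$ and $1\le U\le\LL$, Selberg's convolution formula states that
\begin{multline}\label{selberg}
\int\log F(\tfrac12+it+iv)g_U(v)\,dv=\sum_{n\ge2}b_F(n)\phi\Big(\frac{\log n}U\Big)n^{-it}\\
+2\pi\sum_{\beta>1/2}\int_0^{\kappa_\rho}g_U(\g-t-iy)\,dy+O(1/T).
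\end{multline}
For $\zeta(s)$ this is \cite[Lemma 5]{Ts}, and the proof for $F$ is the same. One moves the line of integration to $\Re s=2$, after cutting the plane horizontally to the left of each zero and of the pole.

\section{Zeros off the critical line}

Let $n_F(t)$ be the number of zeros with $|\g-t|\le1/\LL$. For $\zeta(s)$, the next lemma is contained in the work of Selberg \cite{Se} and Fujii \cite{Fu1}.

\begin{lem}\label{local}
For every fixed $p\ge1$ we have $\|n_F\|_p\ll1$.
\end{lem}

\begin{proof}
Fix an integer $m>p$, let $\max(m,2/A)\le v\le\LL$, and put $U=\LL/v$. Let
\[
H_U(t)=\sum_{U\kappa_\rho>y_0}\frac{e^{U\kappa_\rho}}{1+U^2(\g-t)^2}.
\]
Take real parts in \eqref{weil}, and apply \eqref{kpos} to the zeros with $U\kappa_\rho\le y_0$. The other zeros contribute $O(H_U(t))$, both to that formula and to $n_F(t)$. Hence
\[
n_F(t)\le C_0\big(v+|D_U(t)|+H_U(t)\big)
\]
for some constant $C_0$. Lemma \ref{moments} and (d) give $\|D_U\|_{2m}\ll1$. The zeros with $\g\notin(0,3T]$ contribute $\ll e^{U/2}\LL/T\ll T^{-1/2}$ to $H_U(t)$, so \eqref{density} gives
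\[
\|H_U\|_1\ll ve^{-Ay_0v/2}+T^{-1/2}.
\]
By Markov's inequality, the set of $t\in[T,2T]$ with $n_F(t)>3C_0v$ has measure $\ll Tv^{-2m}$. Since $n_F(t)\ll\LL$ everywhere on $[T,2T]$, the lemma follows.
\end{proof}

Cut $[T-\sqrt T,2T+\sqrt T]$ into intervals of length $1/\LL$. By Lemma \ref{local}, the squares of the numbers of zeros in these intervals have sum $\ll T\LL$. Cauchy's inequality now shows that, for ordinates in this range and uniformly for $a\in\RR$,
\be\label{pairs}
\#\{(\rho,\rho'):|\g-\g'-a|\le1/\LL\}\ll T\LL .
\ee

Fix $c$ with $0<c\le\min(A,1)/160$. When two functions are considered, we use the same $c$ for both. Put
\[
X=T^c,\qquad P_F(t)=\frac1\pi\Im\sum_{2\le n\le X}b_F(n)n^{-it}.
\]
The following lemma plays the part of \cite[Lemma 3.1]{FZ}. What matters is that it holds for $U$ as large as a multiple of $\LL$, with a bound whose sum over dyadic $U$ is $O(1)$.

\begin{lem}\label{key}
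Uniformly for $1\le U\le c\LL$, we have $\|(S_F-P_F)*g_U\|_{20}\ll U/\LL$.
\end{lem}

\begin{proof}
Take imaginary parts in \eqref{selberg}. The sum over $n$ gives $\pi P_F*g_U$, because $e^U\le X$. Since $g_U$ is real on $\RR$, \eqref{gU} gives $\Im g_U(x-iy)\ll yU^2e^{Uy}(1+U|x|)^{-2}$ for $y\ge0$. Therefore
\[
(S_F-P_F)*g_U(t)\ll\sum_\rho\frac{(U\kappa_\rho)^2e^{U\kappa_\rho}}{(1+U|\g-t|)^2}+\frac1T .
\]
Put $e_\rho=e^{2c\LL\kappa_\rho}$ and $f(t)=\sum_{|\g-t|\le1/\LL}e_\rho$. Each numerator is $\ll(U/\LL)^2e_\rho$, so the sum is
\[
\ll\frac{U^2}\LL\int\frac{f(t+v)}{(1+U|v|)^2}\,dv .
\]
As $e_\rho\le T^c$, the range $|v|>\sqrt T$ contributes $O(T^{-1/4})$. By Minkowski's inequality it remains to show that $\|f\|_{20}\ll1$. H\"older's inequality gives
\[
f(t)^{20}\le n_F(t)^{39/2}\Big(\sum_{|\g-t|\le1/\LL}e_\rho^{40}\Big)^{1/2}.
\]
Since $80c\le A/2$, the last sum has mean value $O(1)$ by \eqref{density}. Cauchy's inequality and Lemma \ref{local} finish the proof.
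\end{proof}

\begin{lem}\label{increments}
Uniformly for $0\le\delta\le\sqrt T$, we have $\|S_F(\cdot+\delta)-S_F\|_{20}\ll\sqrt{\log(2+\delta\LL)}$.
\end{lem}

\begin{proof}
Lemma \ref{local} gives $\|S_F(\cdot+v)-S_F\|_{20}\ll1+|v|\LL$ for $|v|\le\sqrt T$. With $U=c\LL$, it follows from \eqref{gU} and $\int g_U=1$ that $\|S_F-S_F*g_U\|_{20}\ll1$. By Lemma \ref{key} we may therefore replace $S_F$ by $P_F*g_U$. Now apply Lemma \ref{moments}, noting that (d) and \eqref{block} give
\[
\sum_{2\le n\le X}|b_F(n)|^2\min(1,\delta\log n)^2\ll\log(2+\delta\LL).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

Theorem \ref{main} is the case $F=G=\zeta$ of Theorem \ref{main2}. Let $I=[T,2T]$, $s_F=1_IS_F$ and $p_F=1_IP_F$. Define two real, even measures on $\RR$ by
\[
d\mu_S(u)=\Re\big(\hat s_F(u)\overline{\hat s_G(u)}\big)\frac{du}{2\pi T},\qquad
d\mu_P(u)=\Re\big(\hat p_F(u)\overline{\hat p_G(u)}\big)\frac{du}{2\pi T}.
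\]
For $0\le\delta\le\sqrt T$, Plancherel's theorem and the bounds $S_F,S_G\ll\LL$ give
\be\label{planch}
V_{F,G}(\delta;T)=2\int(1-\cos\delta u)\,d\mu_S(u)+O(T^{-1/4}).
\ee

Truncation to $I$ nearly commutes with smoothing. Indeed $P_F\ll X$, so for $f=S_F$ or $f=P_F$, and $U\ge1$, \eqref{gU} gives
\be\label{trunc}
(1_If)*g_U(t)=1_I(t)\,(f*g_U)(t)+O\Big(\frac X{1+\min(|t-T|,|t-2T|)}\Big).
\ee
The error term has norm $O(X)$ in $L^2(\RR)$.

This allows us to evaluate integrals against $\mu_P$. Apply Plancherel's theorem and \eqref{trunc}, and integrate the resulting product of Dirichlet polynomials over $I$. The ends of $I$ contribute $\ll X^2(\delta+\LL)/T$, and the off-diagonal terms contribute $\ll X^3/T$. Thus, for $0\le\delta\le\sqrt T$,
\be\label{prime}
2\int\psi(u)\cos(\delta u)\,d\mu_P(u)=\frac1{\pi^2}\Re\sum_{2\le n\le X}b_F(n)\overline{b_G(n)}\,\psi(\log n)\cos(\delta\log n)+O(T^{-1/4}),
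\ee
where either $\psi=1$, or $\psi(u)=\phi(u/U)$ with $U\ge1$.

\begin{lem}\label{spectral}
We have
\begin{align}
|\mu_S|\big(\{|u|\ge U\}\big)&\ll\LL/U&&(U\ge c\LL/4),\label{tail}\\
|\mu_S-\mu_P|\big([-U,U]\big)&\ll\min(1,U/\LL)&&(U\ge1).\label{close}
\end{align}
\end{lem}

\begin{proof}
Let $0<v\le8/(c\LL)$. The square of the number of ordinates in $(t,t+v]$ has integral $\ll vT\LL$ over $I$, by \eqref{pairs}. Hence $\int|s_F(t+v)-s_F(t)|^2\,dt\ll vT\LL$. For $|u|\ge U$, the mean of $|e^{iuv}-1|^2$ over $0\le v\le2/U$ is at least $1$. So Plancherel's theorem gives
\[
\frac1T\int_{|u|\ge U}|\hat s_F|^2\ll\frac\LL U\qquad(U\ge c\LL/4),
\]
and \eqref{tail} follows by Cauchy's inequality.

Next, the multipliers $\phi(u/2)$, \ $\phi(u/4U)-\phi(u/U)$ and $1-\phi(4u/c\LL)$ are equal to $1$ on the sets
\[
\{|u|\le1\},\qquad\{U\le|u|\le2U\}\ \ (U\ge1),\qquad\{|u|\ge c\LL/4\},
\]
respectively. Apply them to $p_F$. By \eqref{trunc}, the mean value theorem and \eqref{block}, the integral of $|\hat p_F|^2$ over each of these sets is $O(T)$. In the same way, the multiplier $\phi(u/2U)$ and Lemma \ref{key} give
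\[
\frac1T\int_{|u|\le U}|\hat s_F-\hat p_F|^2\ll\Big(\frac U\LL\Big)^2\qquad(1\le U\le c\LL/2).
\]
All of this holds for $G$ too. By Cauchy's inequality, $|\mu_S-\mu_P|$ has mass $\ll1/\LL$ on $[-1,1]$, mass $\ll U/\LL$ on $\{U\le|u|\le2U\}$ for $1\le U\le c\LL/4$, and mass $O(1)$ on $\{|u|\ge c\LL/4\}$. Summing over dyadic ranges proves \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\nu$ be the measure obtained from $2(\mu_S-\mu_P)$ by subtracting a mass $\pi^{-2}\Re\big(b_F(n)\overline{b_G(n)}\big)$ at each point $\log n$ with $X<n\le T$. By \eqref{close} and \eqref{block},
\be\label{nu}
|\nu|([-U,U])\ll\min(1,U/\LL)\qquad(U\ge1).
\ee
From \eqref{planch} and \eqref{prime} with $\psi=1$ we get $C_{F,G}(T)=\nu(\RR)+O(T^{-1/4})$ and
\[
V_{F,G}(\delta;T)=B_{F,G}(\delta;T)+C_{F,G}(T)-\int\cos(\delta u)\,d\nu(u)+O(T^{-1/4}).
\]
Since $|\nu|(\RR)\ll1$, this proves the two assertions with error $O(1)$.

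If $w\in\mathcal W(M)$, then $|\hat w(u)|\le\min(1,2\LL/(M|u|))$. By \eqref{nu}, each of the ranges $|u|\le\LL/M$ and $|u|\ge\LL$ contributes $O(1/M)$ to $\int|\hat w|\,d|\nu|$. So does each of the $O(\log M)$ dyadic ranges between them. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{delta3}]
For real $f\in L^2[0,1]$,
\[
\min_{a,b}\int_0^1(f(y)-a-by)^2\,dy=\frac12\int_0^1\!\!\int_0^1(f(y)-f(y'))^2\big(1+12(y-\tfrac12)(y'-\tfrac12)\big)\,dy\,dy'.
\]
Take $f(y)=S(t+\delta y)$, average over $t$, and put $z=|y-y'|$. This gives
\[
\Delta_3(\delta;T)=2\int_0^1(1-2z+z^3)V(\delta z;T)\,dz+O(T^{-1/4}).
\]
The weight here has total mass $\frac12$. As a function of $\delta z$, it is a bounded multiple of an element of $\mathcal W(M)$. Now apply Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{montgomery}}

Now $F=G=\zeta$, so $\mu_S$ is a positive measure. Montgomery's weight $\varpi(v)=4/(4+v^2)$ does not vanish, and for this reason \eqref{mont} carries information about differences of any bounded size.

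\begin{lem}\label{shift}
Assume \eqref{mont}. Fix $D>0$ and a smooth function $r$ with compact support in $(0,\infty)$. Uniformly for $0\le\delta\le D$,
\[
4\pi^2\int r(u/\LL)e^{i\delta u}\,d\mu_S(u)=\int r(\alpha)\frac{\min(\alpha,1)}{\alpha^2}e^{i\alpha\delta\LL}\,d\alpha+o(1).
\]
\end{lem}

\begin{proof}
Integration by parts gives $iu\,\hat s_\zeta(u)=\sum_{T<\g\le2T}e^{-iu\g}+O(\LL)$ for $u\ge1$. The error term has a negligible effect, by Cauchy's inequality, since $\mu_S(\RR)\ll\LL^2$. So the left side is
\[
\frac{2\pi}{T\LL}\sum_{T<\g,\g'\le2T}q\big(\LL(\g-\g'-\delta)\big)+o(1),\qquad q(y)=\int\frac{r(\alpha)}{\alpha^2}e^{-i\alpha y}\,d\alpha .
\]
We have $\varpi(\g-\g')/\varpi(\delta)=1+O_D(|\g-\g'-\delta|)$, and $q$ decays rapidly. By \eqref{pairs}, inserting this factor in the sum changes the expression by $O(1/\LL)$. It then becomes
\[
\frac1{\varpi(\delta)}\int\frac{r(\alpha)}{\alpha^2}e^{i\alpha\delta\LL}\FF^*(\alpha)\,d\alpha+o(1),
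\]
where $\FF^*(\alpha)$ is defined like $\FF(\alpha,T)$, but with the sum over $T<\g,\g'\le2T$. The pairs with $0<\g\le T<\g'\le2T$ have total weight $\sum\varpi(\g-\g')\ll\LL^3$. Hence \eqref{mont}, at heights $T$ and $2T$, gives $\FF^*(\alpha)=\min(\alpha,1)+o(1)$ on the support of $r$.

It remains to remove the factor $1/\varpi(\delta)=1+\delta^2/4$. The integral on the right side of the lemma is $\ll1/(1+\delta\LL)$, so this costs $O_D(1/\LL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{montgomery}]
Fix $0<\eps<c$ and let $\psi(u)=\phi(u/\eps\LL)$. Define two positive measures on $(0,\infty)$. The first is $\lambda_1=4\pi^2(1-\psi)\mu_S$. The second, $\lambda_2$, has mass $(1-\psi(\log n))b_\zeta(n)^2$ at $\log n$, for each $2\le n\le T$. In \eqref{planch} write $1=\psi+(1-\psi)$, and treat the first part by \eqref{close} and \eqref{prime}. For $0\le\delta\le\sqrt T$ we obtain
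\be\label{split}
\pi^2\big(V(\delta;T)-B(\delta;T)\big)=\int(1-\cos\delta u)\,d(\lambda_1-\lambda_2)(u)+O(\eps)+o(1).
\ee

Apply Lemma \ref{shift} with $r(\alpha)=(1-\phi(\alpha/\eps))\phi(\alpha/Y)$ for $\alpha>0$, and let $Y\to\infty$ using \eqref{tail}. Uniformly for $0\le\delta\le D$, this gives
\[
\int e^{i\delta u}\,d\lambda_1(u)=\int_0^\infty(1-\phi(\alpha/\eps))\frac{\min(\alpha,1)}{\alpha^2}e^{i\alpha\delta\LL}\,d\alpha+o(1).
\]
By the prime number theorem, $\sum_{2\le n\le y}b_\zeta(n)^2=\log\log y+\text{const}+O(1/\log^2y)$. Partial summation shows that $\lambda_2$ satisfies the same formula, with the integral taken over $0<\alpha\le1$. Therefore
\be\label{diff}
\int e^{i\delta u}\,d(\lambda_1-\lambda_2)(u)=\int_1^\infty\frac{e^{i\alpha\delta\LL}}{\alpha^2}\,d\alpha+o(1).
\ee
Insert this in \eqref{split} and let $\eps\to0$. This proves (a).

For (b), note that both $\lambda_j$ have mass $O_\eps(1)$. By \eqref{diff} with $\delta=0$, their masses differ by $1+o(1)$. After the scaling $u=\alpha\LL$, each converges weakly to a finite measure without atoms. For $\lambda_1$ this follows from Lemma \ref{shift} with $\delta=0$, together with \eqref{tail}. Hence $\sup_u\lambda_j([u,u+1])=o(1)$. Majorizing the interval $[a,a+1]$ by a Fej\'er kernel, we find that
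\[
\int_a^{a+1}\Big|\int e^{i\delta u}\,d\lambda_j(u)\Big|^2d\delta\ll\iint_{|u-u'|\le1}d\lambda_j(u)\,d\lambda_j(u')=o(1),
\]
uniformly in $a$. Thus the right side of \eqref{split} differs from $1$ by $O(\eps)+o(1)$ in $L^2[a,a+1]$. The integral in \eqref{berry} is $1+O(1/(1+\delta\LL))$, and (b) follows on letting $\eps\to0$.
\end{proof}

\section{Correlations between spacings. Proof of Theorem \ref{sixth}}

Implied constants may now depend on $D$. For $t\asymp T$ we have $x'(t)=\LL/2\pi+O(1)$, and for the corresponding zeros $x_n=n+O(\LL)$. Let $N$ be the number of ordinates in $(T,2T]$, and let $\mathcal I=[x(T),x(2T)]$, an interval of length $N+O(\LL)$. Put
\[
Z(y,L)=\#\{n:y<x_n\le y+L\}-L,\qquad E_k(n)=x_{n+k}-x_n-k .
\]
If $y=x(t)$ and $y+L=x(t')$, then $Z(y,L)=S(t')-S(t)$ for almost all $y$. For $L\ll\LL$ we also have $t'-t=2\pi L/\LL+O(1/\LL)$. So Lemmas \ref{local} and \ref{increments} give
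\be\label{Zmom}
\frac1N\int_{\mathcal I+[-1,1]}|Z(y,L)|^{20}\,dy\ll\log^{10}(2+L)\qquad(0\le L\ll\LL).
\ee

\begin{lem}\label{Ek}
For $1\le k\ll\LL$ and $1\le p\le5$ we have $\EE|E_k|^p\ll(\log(2+k))^{p/2}$.
\end{lem}

\begin{proof}
We always have $E_k\ll\LL$, so let $1\le v\ll\LL$. If $E_k(n)>v$, then $Z(y,k+v-1)\le-v$ for all $y\in[x_n,x_n+1]$. If $E_k(n)<-v$, then $v<k$ and $Z(y,k-v+1)\ge v$ for all $y\in[x_n-1,x_n)$. Let $\Omega$ be the set of $y\in\mathcal I+[-1,1]$ satisfying one of these two inequalities for $Z$. By \eqref{Zmom}, $|\Omega|\ll Nv^{-20}\log^{10}(2+k+v)$. By Cauchy's inequality and Lemma \ref{local}, the number of $n$ with $T<\g_n\le2T$ and $|E_k(n)|>v$ is at most
\[
\int_\Omega\#\{n:|x_n-y|\le1\}\,dy\ll(N|\Omega|)^{1/2}\ll Nv^{-10}\log^5(2+k+v).
\]
The lemma follows on integrating over $v\ge\sqrt{\log(2+k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sixth}]
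We may suppose that $M\ge\sqrt{\log R}$, since both sides are $O(\log R)$. Put
\[
\Sigma(L)=\frac1N\int_{\mathcal I}Z(y,L)^2\,dy .
\]
We compute $\int W\Sigma$ in two ways.

First substitute $y=x(t)$ and $y+L=x(t+\delta)$. For the relevant $\delta$ we have $L=\delta\LL/2\pi+O(1)$, so that $W(L)=W(\delta\LL/2\pi)+O(M^{-2})$. These $\delta$ lie in an interval of length $O(M/\LL)$, on which $V(\delta;T)\ll\log R$ by Lemma \ref{increments}. Also $x'(t)x'(t+\delta)/N=(1+O(1/\LL))\LL/(2\pi T)$. Hence, with $w(\delta)=\frac\LL{2\pi}W(\frac{\delta\LL}{2\pi})$,
\[
\int W\Sigma=\int w(\delta)V(\delta;T)\,d\delta+O\Big(\frac{\log R}M\Big).
\]
Since $w\in\mathcal W(\min(M,\LL))$, Theorem \ref{main} gives
\be\label{first}
\int W\Sigma=\int W(y)\big(B(2\pi y/\LL;T)+C(T)\big)\,dy+O\Big(\frac{\log R}M\Big).
\ee

The second computation makes rigorous, on average, the heuristic of \cite{FMP}. The set of $y$ for which both $x_n$ and $x_m$ lie in $(y,y+L]$ has measure $(L-|x_m-x_n|)_+$. The mean of $Z(y,L)$ over $\mathcal I$ is $\ll\LL^2/N$, and the ends of $\mathcal I$ contribute $\ll\LL^{O(1)}/N$ to any of our averages. Thus, for $0\le L\le R$,
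\[
\Sigma(L)=L-L^2+2\sum_{k\ge1}\EE\,(L-k-E_k)_++O(T^{-1/2}).
\]
Only values $k\ll\LL$ contribute to the sum.

Put $H(y)=\int W(L)(L-y)_+\,dL$, so that $|H'|\le1$ and $H''=W$. By Taylor's theorem,
\[
H(k+E_k)=H(k)+H'(k)E_k+\tfrac12W(k)E_k^2+O(M^{-2}|E_k|^3).
\]
The error term vanishes unless $|E_k|\ge d_k$, where $d_k$ is the distance from $k$ to $J$. The sum defining $\EE E_k$ telescopes, so $\EE E_k\ll\LL^2/N$. By Lemma \ref{Ek}, the error terms contribute in total
\[
\ll\frac1{M^2}\sum_{d_k\le M}\EE|E_k|^3+\frac1{M^2}\sum_{d_k>M}\frac{\EE|E_k|^5}{d_k^2}
\ll\frac{(\log R)^{3/2}}M+\frac{(\log R)^{5/2}}{M^3}\ll\frac{(\log R)^{3/2}}M .
\]
Finally,
\[
L-L^2+2\sum_{k\ge1}(L-k)_+=\{L\}(1-\{L\}).
\]
This is periodic with mean $\frac16$, so its integral against $W$ is $\frac16\int W+O(1/M)$. Altogether,
\[
\int W\Sigma=\sum_{k\ge1}W(k)\sigma^2(k)+\frac16\int W+O\Big(\frac{(\log R)^{3/2}}M\Big).
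\]
Comparison with \eqref{first} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odlyzko}]
By Lemma \ref{Ek} we have $c_k\ll1$ for $k\ll\LL$, so we may suppose that $M$ is large. Writing $E_k$ as a sum of $k$ terms $x_{m+1}-x_m-1$, we get
\[
2c_k=\sigma^2(k+1)-2\sigma^2(k)+\sigma^2(k-1)+O(T^{-1/2})\qquad(1\le k\ll\LL).
\]
Summing by parts twice gives
\[
\sum_kh(k/M)c_k=\frac1{2M^2}\sum_kh''(k/M)\sigma^2(k)+O(M^{-3}\log M).
\]
Apply Theorem \ref{sixth} to a constant multiple of $M^{-1}h''(y/M)$, which has integral zero. With $\eta=2\pi M/\LL$, the right side becomes
\[
\frac1{2M}\int h''(z)B(\eta z;T)\,dz+O\Big(\frac{(\log M)^{3/2}}{M^2}\Big).
\]
After two integrations by parts, the main term equals
\[
\frac{\eta^2}{2\pi^2M}\,\Re\sum_{n\le T}\frac{\Lambda^2(n)}n\,\hat h(\eta\log n).
\]
Since $\hat h$ decays rapidly and $\eta\LL=2\pi M$, the sum may be extended to all $n$ with an error $O(M^{-2})$. The complete sum converges absolutely. Inserting a factor $n^{-\eps}$ and letting $\eps\to0^+$, as in \cite[\S4]{FZ}, we see that it equals $\int h(z)K(1+i\eta z)\,dz$. The substitution $y=Mz$ completes the proof.
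\end{proof}

\end{document}
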